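\documentclass[a4paper,twoside]{article}
\usepackage{amsfonts,amssymb,amsmath}
\title{EXTREMAL BOXES, WIRINGS AND UNIVERSALITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{rmk}{\rm REMARK}
\newenvironment{remark}{\begin{rmk}\rm}{\end{rmk}}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.}\ }{\hfill$\square$\medskip}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ov}{\overline}
\begin{document}
\maketitle

\begin{abstract}
A (no-signalling) box is a family of probability distributions $P(a,b|x,y)$ in which the law of $a$ does not depend on $y$ and the law of $b$ does not depend on $x$. Boxes with given finite sets of inputs and outputs form a polytope. Suppose that two parties, who cannot communicate, share many copies of a nonlocal vertex of such a polytope. Can they approximate any other box? We prove that they always can. This answers a question of Barrett, Linden, Massar, Pironio, Popescu and Roberts. The proof shows that each nonlocal vertex contains an asymmetric pair of perfectly correlated events, and that any such asymmetry can be amplified to the Popescu--Rohrlich box. It follows that every nonlocal vertex makes communication complexity trivial and violates information causality and local orthogonality. If one party has binary outputs, then two copies suffice for the last violation.
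\end{abstract}

\section{Introduction}

Let $X$, $Y$, $A$, $B$ be non-empty finite sets. A \textit{box} $P$ assigns to each pair of inputs $(x,y)\in X\times Y$ a probability distribution $P(\cdot,\cdot|x,y)$ on $A\times B$, so that the marginals
$$
P(a|x)=\sum_b P(a,b|x,y),\qquad P(b|y)=\sum_a P(a,b|x,y)
$$
do not depend on $y$ and on $x$, respectively. Alice enters $x$ and receives $a$, while Bob enters $y$ and receives $b$. The boxes form a polytope, whose vertices are called \textit{extremal}. (Output sets that vary with the input give faces of this polytope, and need no separate treatment.) A box is \textit{deterministic} if $a$ is a function of $x$ and $b$ is a function of $y$. It is \textit{local} if it is a convex combination of deterministic boxes. The simplest nonlocal extremal box is that of Popescu and Rohrlich \cite{PR}, in which all inputs and outputs are bits and
$$
\PR(a,b|x,y)=\tfrac12\,[a\oplus b=xy].
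$$
Here and below, $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise.

The study of conversions between boxes was begun by Barrett, Linden, Massar, Pironio, Popescu and Roberts. They asked \cite[Section IV]{BLMPPR} whether there are two nonlocal extremal boxes such that one cannot simulate the other even approximately, however many copies are available. We show that there are not (Theorem \ref{main}). In fact, each nonlocal extremal box approximates every box.

Two cases were known. In \cite{BLMPPR} the extremal boxes with $|X|=|Y|=2$ are listed and converted into one another. Jones and Masanes \cite{JM} did the same for $|A|=|B|=2$ (see also Barrett and Pironio \cite{BP}). Forster and Wolf \cite{FW} then proved that $\PR$ approximates every box, which left the problem of obtaining $\PR$ from an arbitrary nonlocal vertex. The arguments in the two known cases start from a list of the vertices, and no general list is available. A recent computation of Zambrini Cruzeiro et al.\ \cite{ZGC} finds 8747 classes of vertices already for three inputs and three outputs on each side. One general fact, due to Ramanathan, Tuziemski, Horodecki and Horodecki \cite{RTHH}, is that no nonlocal vertex has a quantum realization.

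Our route to $\PR$ is distillation, which was discovered by Forster, Winkler and Wolf \cite{FWW}. Brunner and Skrzypczyk \cite{BS} distilled $\PR$ from its mixtures with a shared random bit. Their result was extended to certain two-dimensional faces of the polytope with binary inputs and outputs in \cite{BMRC} (see also \cite{BBCNP}). We have to deal with a four-dimensional face, on which only two of the four pairs of inputs give perfectly correlated outputs.

Section \ref{wirings} describes the operations that the parties may perform.

In Section \ref{common} we attach to a box a number $\Delta$, its asymmetry, and prove that it is positive for each nonlocal extremal box (Theorem \ref{asym}). No classification of vertices is needed.

Section \ref{sync} contains the main construction, a wiring that increases asymmetry (Lemma \ref{amplify}). In the next section we iterate it and obtain $\PR$, up to an error $\varepsilon$, from a number of copies polynomial in $1/\Delta$ and $1/\varepsilon$ (Theorem \ref{distil}).

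It is conjectured in \cite{ZGC} that two copies of any nonlocal extremal box violate the principle of local orthogonality of Fritz et al.\ \cite{FSA}. This was known in the two classified cases \cite{FSA,SFA} and for the boxes computed in \cite{ZGC}. In Section \ref{orth} we prove it whenever one of the parties has binary outputs (Theorem \ref{two}). For the remaining boxes we show only that finitely many copies suffice.

The main theorem and its consequences are collected in Section \ref{universality}.

\section{Wirings}
\label{wirings}

Suppose that Alice and Bob share $N$ independent copies of a box $P$ and a random variable $\lambda$ with finitely many values. A \textit{wiring} consists of a rule for each of them. Given her input, $\lambda$ and the outputs she has seen so far, Alice's rule selects a copy she has not yet used and an input for it. When all copies are used, it names her final output. Bob's rule is of the same kind, and there is no communication. For fixed inputs and fixed $\lambda$, the strings of outputs $(a_i)$, $(b_i)$ occur with probability
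$$
\prod_{i=1}^N P(a_i,b_i|x_i,y_i),
$$
where $x_i$, $y_i$ are the inputs that the rules enter into the $i$-th copy. This is the standard model \cite{BLMPPR}. The result of a wiring $W$ is a box, denoted $W(P)$, and a composition of wirings is a wiring. We call $W$ \textit{ordered} if both parties always use the copies in the order $1,\ldots,N$. All wirings constructed in this paper are ordered.

Let $\|P-Q\|$ be the maximum, over pairs of inputs, of the total variation distance between the distributions given by $P$ and $Q$. We say that $P$ \textit{approximates} $Q$ if for each $\varepsilon>0$ there is a wiring $W$ with $\|W(P)-Q\|\le\varepsilon$. A box is \textit{universal} if it approximates every box, with any finite sets of inputs and outputs.

\begin{lem}
\label{cont}
Approximation is transitive. Moreover, if $W$ is an ordered wiring of $N$ copies, then $\|W(P)-W(P')\|\le N\|P-P'\|$.
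\end{lem}

\begin{proof}
The entries of $W(Q)$ are polynomials in those of $Q$. Hence, if $W(Q)$ is close to $R$ and $V(P)$ is sufficiently close to $Q$, then $W(V(P))$ is close to $R$. For the second part, run the wiring on $P$ and on $P'$ with the same $\lambda$. As long as the two runs agree, the next copy receives the same inputs in both. Its outputs can then be coupled so that they differ with probability at most $\|P-P'\|$.
\end{proof}

We shall use the following published result.

\begin{thm}[Forster and Wolf \cite{FW}]
\label{FWthm}
The box $\PR$ is universal.
\end{thm}

\section{Common events}
\label{common}

Fix a box $P$, and let a bar denote the complement of a set of outputs. A \textit{common event} is a quadruple $e=(x,E;y,F)$, where $E\subseteq A$ and $F\subseteq B$, such that
$$
P(E\times\ov F|x,y)=P(\ov E\times F|x,y)=0.
$$
In other words, on the inputs $x$, $y$ we have $a\in E$ if and only if $b\in F$. We write $p(e)=P(E|x)=P(F|y)$. If $e'=(x',E';y',F')$ is another common event, then we put
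$$
\langle e,e'\rangle=P(E\times F'|x,y').
$$
This is the probability that both events occur when Alice tests $e$ and Bob tests $e'$. The \textit{asymmetry} of $P$ is the number
$$
\Delta(P)=\max_{e,e'}\,\bigl|\langle e,e'\rangle-\langle e',e\rangle\bigr|.
$$

\begin{thm}
\label{asym}
If $P$ is a nonlocal extremal box, then $\Delta(P)>0$.
\end{thm}

The idea is to condition the marginals of $P$ on a common event and to lift the resulting change to $P$ itself. We first explain when such a lift exists.

A real array $D(a,b|x,y)$ is a \textit{direction} at $P$ if it vanishes wherever $P$ does, and there are functions $\alpha_x\colon A\to\R$ and $\beta_y\colon B\to\R$, each with sum zero, such that for all $x$, $y$
\begin{equation}
\label{marg}
\sum_b D(a,b|x,y)=\alpha_x(a),\qquad \sum_a D(a,b|x,y)=\beta_y(b).
\end{equation}
If $D$ is a direction, then $P\pm\eta D$ are boxes for small $\eta>0$. Thus the only direction at an extremal box is $0$.

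Let $\Gamma_{xy}$ be the bipartite graph with sides $A$ and $B$ whose edges are the pairs $ab$ with $P(a,b|x,y)>0$. We write $\alpha_x(E)$ for $\sum_{a\in E}\alpha_x(a)$, and similarly for $\beta_y$.

\begin{lem}
\label{lift}
Let functions $\alpha_x$, $x\in X$, and $\beta_y$, $y\in Y$, each with sum zero, satisfy $\alpha_x(E)=\beta_y(F)$ for every common event $(x,E;y,F)$. Then there is a direction $D$ at $P$ that satisfies {\rm(\ref{marg})}.
\end{lem}

\begin{proof}
Each pair $x$, $y$ can be treated separately. Let $E$ and $F$ be the two sides of a connected component of $\Gamma_{xy}$, possibly an isolated vertex. Then $(x,E;y,F)$ is a common event. Hence, if we label the vertices of the component by $\alpha_x$ and $\beta_y$, both sides have the same sum.

Take a spanning tree of the component and a leaf of it. Assign the label of the leaf to its edge, subtract this number from the label of the neighbour, and delete the leaf. The two sides still have equal sums. Repeat until one vertex is left; its label is then $0$. The numbers assigned to the edges of the tree, together with zeros on the other edges, satisfy (\ref{marg}) on the component.
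\end{proof}

\begin{lem}
\label{condition}
Suppose that $\Delta(P)=0$, and let $e_0=(x_0,E_0;y_0,F_0)$ be a common event with $p_0=p(e_0)$. Then there is a direction at $P$ for which $\alpha_{x_0}(E_0)=p_0(1-p_0)$.
\end{lem}

\begin{proof}
Define
\begin{align*}
\alpha_x(a)&=P(\{a\}\times F_0|x,y_0)-p_0P(a|x),\\
\beta_y(b)&=P(E_0\times\{b\}|x_0,y)-p_0P(b|y).
\end{align*}
These functions have sum zero. For each common event $e=(x,E;y,F)$,
$$
\alpha_x(E)=\langle e,e_0\rangle-p_0p(e)=\langle e_0,e\rangle-p_0p(e)=\beta_y(F).
$$
So Lemma \ref{lift} applies. Taking $e=e_0$ gives $\alpha_{x_0}(E_0)=p_0-p_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
Let $P$ be extremal and $\Delta(P)=0$. By Lemma \ref{condition}, every common event has probability $0$ or $1$. For all $x$ and $y$ choose outputs $a_x$, $b_y$ with $P(a_x|x)>0$ and $P(b_y|y)>0$, and put
$$
\alpha_x(a)=[a=a_x]-P(a|x),\qquad \beta_y(b)=[b=b_y]-P(b|y).
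$$
Let $e=(x,E;y,F)$ be a common event. If $p(e)=0$, then $a_x\notin E$ and $b_y\notin F$. If $p(e)=1$, then $a_x\in E$ and $b_y\in F$. In both cases $\alpha_x(E)=0=\beta_y(F)$. Lemma \ref{lift} gives a direction with these marginals, and this direction must be $0$. Therefore $P(a_x|x)=P(b_y|y)=1$ for all $x$, $y$, which means that $P$ is deterministic.
\end{proof}

\section{Synchronous boxes}
\label{sync}

A box is \textit{synchronous} if $X=Y$, $A=B$, and equal inputs always give equal outputs. For $s,t\in[0,1]$, let $S(s,t)$ be the following synchronous box with binary inputs and outputs. The bit $a$ is uniform, the bit $a\oplus b$ is independent of $a$, and
$$
\Pr(a\ne b)=
\begin{cases}
0&\text{if $x=y$,}\\
s&\text{if $(x,y)=(0,1)$,}\\
t&\text{if $(x,y)=(1,0)$.}
\end{cases}
$$
When Alice negates her input, $S(1,0)$ becomes $\PR$.

\begin{lem}
\label{reduce}
One copy of a box $P$ can be wired into a box $S(s,t)$ with $s-t=2\Delta(P)$.
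\end{lem}

\begin{proof}
Choose common events $e_i=(x_i,E_i;y_i,F_i)$, $i=0,1$, such that $\langle e_1,e_0\rangle-\langle e_0,e_1\rangle=\Delta(P)$. Let $\rho$ be a shared uniform bit. On input $i$, Alice enters $x_i$ and outputs $[a\in E_i]\oplus\rho$. On input $j$, Bob enters $y_j$ and outputs $[b\in F_j]\oplus\rho$. The outputs differ with probability $p(e_i)+p(e_j)-2\langle e_i,e_j\rangle$, which is $0$ for $i=j$. The claim follows.
\end{proof}

Let $\kappa>0$. We call $S(s,t)$ \textit{$\kappa$-skew} if $s>0$ and $s-t\ge\kappa t$. Our aim is to make $\kappa$ large. Fix the constants
$$
n=1000,\qquad \sigma=\frac1{3n}.
$$
The first wiring restores the value $s=\sigma$ with little loss in $\kappa$. It is based on the parity protocol of \cite{FWW}.

\begin{lem}
\label{scale}
If $S(s,t)$ is $\kappa$-skew, then at most $\lceil2\sigma/s\rceil$ copies of it can be wired into a $0.998\kappa$-skew box $S(\sigma,t')$.
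\end{lem}

\begin{proof}
Suppose first that $s\ge\sigma$. With probability $\sigma/s$ both parties use the box, and otherwise both output a shared uniform bit. This gives $S(\sigma,\sigma t/s)$, which is $\kappa$-skew.

Now let $s<\sigma$ and $m=\lceil2\sigma/s\rceil$, so that $2\sigma\le ms<3\sigma$. Each party enters the given input into $m$ copies and adds the outputs modulo $2$. The result is $S(h(s),h(t))$, where $h(u)=\frac12(1-(1-2u)^m)$. For $0\le u\le s$, Bernoulli's inequality gives
$$
m\ge h'(u)=m(1-2u)^{m-1}\ge m(1-6\sigma)=0.998m.
$$
Hence $h(s)\ge0.998ms\ge\sigma$ and
$$
h(s)-h(t)\ge0.998m(s-t)\ge0.998\kappa mt\ge0.998\kappa h(t).
$$
It remains to apply the first case.
\end{proof}

The gain in $\kappa$ will come from the following function. Let $Z_u$ be the sum of $n$ independent random variables, each equal to $1$ with probability $u/2$, to $-1$ with probability $u/2$, and to $0$ otherwise. Put
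$$
\psi(u)=\Ex\,(Z_u-1)_+,
$$
where $z_+=\max\{z,0\}$. At least two summands must be non-zero before $Z_u$ exceeds $1$, and for this reason $\psi$ is superlinear near $0$.

\begin{lem}
\label{psi}
The function $\psi(u)/u^{3/2}$ is increasing on $(0,\sigma]$, and $\psi(\sigma)\ge1/110$.
\end{lem}

\begin{proof}
Condition on the number $k$ of non-zero summands. We get
$$
\psi(u)=\sum_{k=2}^n c_k\binom nk u^k(1-u)^{n-k},
$$
where the numbers $c_k\ge0$ do not depend on $u$, and $c_2=1/4$. For $k\ge2$ and $0<u\le\sigma$, the logarithmic derivative of $u^{k-3/2}(1-u)^{n-k}$ is at least
$$
\frac1{2u}-\frac n{1-u}>0,
$$
since $2nu\le2/3<1-u$. This proves the first assertion. Keeping only the term $k=2$ and using $(1-\sigma)^{n-2}\ge1-n\sigma=2/3$, we obtain
$$
\psi(\sigma)\ge\frac14\binom n2\sigma^2\cdot\frac23=\frac{999}{108000}>\frac1{110}.
$$
\end{proof}

\begin{lem}[amplification]
\label{amplify}
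If $S(\sigma,t)$ is $\kappa$-skew, then $n+1$ copies of it can be wired into a $\frac{223}{222}\kappa$-skew box $S(s',t')$ with $s'\ge\sigma/(n+1)$.
\end{lem}

\begin{proof}
Write $s=\sigma$. The parties share a number $\lambda$, uniform on $\{1,\ldots,n+1\}$. They enter their inputs $x$, $y$ into the first $n$ copies, receive bits $a_i$, $b_i$, and compute the integers
$$
U=x+\sum_{i=1}^n a_i,\qquad V=y+\sum_{i=1}^n b_i.
$$
Alice enters $[U\ge\lambda]$ into the last copy, and Bob enters $[V\ge\lambda]$. The outputs of the last copy are the final outputs.

Since $0\le U,V\le n+1$, given $U$ and $V$ the last copy receives $(0,1)$ with probability $(V-U)_+/(n+1)$, and $(1,0)$ with probability $(U-V)_+/(n+1)$. If $x=y$, then $U=V$, and the final outputs agree. If $(x,y)=(0,1)$, then $V-U$ is distributed as $1+Z_s$. The variable $Z_s$ is symmetric, so
$$
\Ex\,(U-V)_+=\psi(s),\qquad \Ex\,(V-U)_+=1+\psi(s).
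$$
If $(x,y)=(1,0)$, then $U-V$ is distributed as $1+Z_t$, and
$$
\Ex\,(U-V)_+=1+\psi(t),\qquad \Ex\,(V-U)_+=\psi(t).
$$
Whatever inputs the last copy receives, Alice's output is uniform and independent of the sum of the two outputs modulo $2$. The wiring therefore produces $S(s',t')$, where
\begin{equation}
\label{step}
s'=\frac{s+(s+t)\psi(s)}{n+1},\qquad t'=\frac{t+(s+t)\psi(t)}{n+1}.
\end{equation}
In particular, $s'\ge\sigma/(n+1)$. If $t=0$, then $t'=0$ and we are done.

Let $t>0$, and put $r=s/t>1$ and $\theta=(s+t)\psi(s)/s$. By Lemma \ref{psi}, we have $\theta\ge1/110$ and $\psi(t)/t\le r^{-1/2}\psi(s)/s$. Now (\ref{step}) yields
$$
\frac{s'}{t'}\ge r\,\frac{1+\theta}{1+\theta r^{-1/2}}
\ge r\Bigl(1+\frac{\theta}{1+\theta}\,(1-r^{-1/2})\Bigr).
$$
Here $\theta/(1+\theta)\ge1/111$ and $1-r^{-1/2}\ge\frac12(1-r^{-1})$. Consequently,
$$
\frac{s'}{t'}-1\ge(r-1)+\frac{r-1}{222}\ge\frac{223}{222}\,\kappa.
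$$
\end{proof}

\section{Distillation}

\begin{thm}
\label{distil}
There is an absolute constant $c$ with the following property. If $P$ is a box with $\Delta=\Delta(P)>0$, and $0<\varepsilon<1$, then there is a wiring $W$ of at most $(2/(\Delta\varepsilon))^c$ copies of $P$ such that $\|W(P)-\PR\|\le\varepsilon$.
\end{thm}

The last stage of $W$ is the protocol of Brunner and Skrzypczyk, which we recall together with its short proof. Let $C(s)$ be the box $S(s,0)$ with Alice's input negated. Its outputs differ with probability $s$ if $x=y=1$, and agree otherwise. Thus $\|C(s)-\PR\|=1-s$.

\begin{lem}[\cite{BS}]
\label{BSlem}
Two copies of $C(s)$ can be wired into $C(s')$, where $1-s'=(1-s)(1-s/2)$.
\end{lem}

\begin{proof}
The parties enter $x$, $y$ into the first copy and $xa_1$, $yb_1$ into the second. They output $a_1\oplus a_2$ and $b_1\oplus b_2$. Alice's output is uniform and independent of the sum of the two outputs. If $xy=0$, then the outputs agree. Let $x=y=1$. If $a_1\ne b_1$, then $a_2=b_2$ and the outputs differ. If $a_1=b_1$, then they differ with probability $s/2$. Hence $s'=s+(1-s)s/2$.
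\end{proof}

\begin{proof}[Proof of Theorem \ref{distil}]
Lemma \ref{reduce} gives a $2\Delta$-skew box $S(s,t)$ with $s\ge2\Delta$. In particular, $\Delta\le1/2$. By Lemma \ref{scale}, at most $\lceil\sigma/\Delta\rceil\le1/\Delta$ copies of $P$ yield a $\Delta$-skew box $S(\sigma,t_0)$.

By a \textit{round} we mean Lemma \ref{amplify} followed by Lemma \ref{scale}. A round uses at most $1001\cdot2002<3\cdot10^6$ copies of a $\kappa$-skew box $S(\sigma,t)$. It returns a box of the same form which is $1.002\kappa$-skew, because $0.998\cdot\frac{223}{222}>1.002$. After $k$ rounds we have a box $S(\sigma,t_k)$ with
$$
t_k\le1.002^{-k}/\Delta.
$$
Let $Q$ be this box with Alice's input negated. Then $\|Q-C(\sigma)\|=t_k$.

Put $j=\lceil(2/\sigma)\ln(2/\varepsilon)\rceil$, and let $W'$ be the $j$-fold iterate of the wiring from Lemma \ref{BSlem}. It is an ordered wiring of $2^j$ copies. The parameter $s$ does not decrease under the iteration, so
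$$
\|W'(C(\sigma))-\PR\|\le(1-\sigma/2)^j\le\varepsilon/2.
$$
Let $k$ be the least integer with $1.002^k\ge2^{j+1}/(\Delta\varepsilon)$. By Lemma \ref{cont},
$$
\|W'(Q)-\PR\|\le2^jt_k+\varepsilon/2\le\varepsilon.
$$
Altogether we have used at most $2^j(3\cdot10^6)^k/\Delta$ copies of $P$. Both $j$ and $k$ are bounded by an absolute constant times $\ln(2/(\Delta\varepsilon))$, which gives the stated estimate.
\end{proof}

\begin{cor}
\label{synccor}
Every box with $\Delta(P)>0$ is universal. In particular, a synchronous box is universal if $P(a,b|x,y)\ne P(b,a|y,x)$ for some $a$, $b$, $x$, $y$.
\end{cor}

\begin{proof}
The first part follows from Theorems \ref{distil} and \ref{FWthm} and Lemma \ref{cont}. For the second, consider the common events $(x,\{a\};x,\{a\})$ and $(y,\{b\};y,\{b\})$.
\end{proof}

\begin{remark}
The synchronous boxes with binary inputs and outputs form a four-dimensional face. If such a box satisfies $P(a,b|0,1)=P(b,a|1,0)$ for all $a$, $b$, then it is local: the parties draw a shared pair $(u_0,u_1)$ from $P(\cdot,\cdot|0,1)$ and output $u_x$ and $u_y$. Thus all nonlocal boxes on this face are universal.
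\end{remark}

\begin{remark}
It is well known that synchronous quantum correlations are symmetric (see \cite{PSSTW}). The same short argument gives $\Delta(P)=0$ for every quantum box. Indeed, the two projections of a common event $e$ send the state to the same vector $v_e$, and $\langle e,e'\rangle$ is the inner product of $v_e$ and $v_{e'}$, which is therefore real. So Theorem \ref{asym} contains the bipartite case of the result of \cite{RTHH} quoted in the introduction.
\end{remark}

\section{Orthogonality}
\label{orth}

An \textit{elementary event} for $k$ independent copies of $P$ specifies an input and an output at each of the $2k$ positions. Its probability is $\prod_{i=1}^kP(a_i,b_i|x_i,y_i)$. Two elementary events are \textit{orthogonal} if at some position they have the same input and different outputs. Following \cite{FSA}, we say that $P$ \textit{violates} $\mathrm{LO}^k$ if some family of pairwise orthogonal elementary events for $k$ copies has total probability greater than $1$.

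\begin{thm}
\label{two}
Let $P$ be a nonlocal extremal box with $|B|=2$. Then there is a family of pairwise orthogonal elementary events for two copies of $P$ whose total probability is $1+\Delta(P)^2$. In particular, $P$ violates $\mathrm{LO}^2$.
\end{thm}

\begin{proof}
Each graph $\Gamma_{xy}$ is a forest. Otherwise, putting $1$ and $-1$ alternately on the edges of a cycle, and $0$ everywhere else, we would obtain a non-zero direction at $P$. As $|B|=2$, at most one element of $A$ has degree $2$ in $\Gamma_{xy}$.

Take common events $e=(x,E;y,F)$ and $e'=(x',E';y',F')$ with $|\langle e,e'\rangle-\langle e',e\rangle|=\Delta(P)$. Replacing $e$ by $(x,\ov E;y,\ov F)$ only changes the sign of this difference, and the same holds for $e'$. We may therefore assume that no element of $E$ has degree $2$ in $\Gamma_{xy'}$, and no element of $E'$ has degree $2$ in $\Gamma_{x'y}$. Define two partitions of $A$:
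\begin{align*}
G&=\{a\in E: P(\{a\}\times\ov{F'}|x,y')=0\},&H&=E\setminus G,&K&=\ov E,\\
G'&=\{a\in E': P(\{a\}\times\ov F|x',y)=0\},&H'&=E'\setminus G',&K'&=\ov{E'}.
\end{align*}
By our assumption, $P(H\times F'|x,y')=0$ and $P(H'\times F|x',y)=0$. Hence
$$
g:=P(G|x)=\langle e,e'\rangle,\qquad g':=P(G'|x')=\langle e',e\rangle.
$$
Write $p=p(e)$ and $q=p(e')$, and consider the eight rows below. Positions 1 and 2 belong to Alice and Bob in the first copy, and positions 3 and 4 to Alice and Bob in the second. An unprimed set is taken with the input $x$ or $y$, and a primed set with $x'$ or $y'$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|cc|l}
 &1&2&3&4&\text{probability}\\ \hline
w_1&G&F&G&F'&g\cdot g\\
w_2&H&\ov{F'}&G'&F'&(p-g)\,g'\\
w_3&K&\ov F&G'&F&(1-p)\,g'\\
w_4&H\cup K&\ov{F'}&H'&F'&(1-q)(q-g')\\
w_5&G'\cup H'&F'&K&\ov F&q\,(1-p)\\
w_6&G'&F&H&\ov{F'}&g'\,(p-g)\\
w_7&H'&\ov F&K'&F&(q-g')(p-g')\\
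w_8&K'&\ov{F'}&K'&\ov{F'}&(1-q)(1-q)
\end{array}
$$
Each row stands for all elementary events with the indicated inputs and with outputs in the indicated sets. The last column gives their total probability, one factor for each copy. Most factors are immediate. The two that need a subtraction are
\begin{align*}
P((H\cup K)\times\ov{F'}|x,y')&=P(\ov{F'}|y')-P(G\times\ov{F'}|x,y')=1-q,\\
P(K'\times F|x',y)&=P(F|y)-\langle e',e\rangle=p-g'.
\end{align*}

Distinct elementary events in one row have the same inputs, so they are orthogonal. For each pair of rows, the next table names a position at which they have the same input and disjoint sets of outputs.
$$
\begin{array}{c|ccccccc}
 &w_2&w_3&w_4&w_5&w_6&w_7&w_8\\ \hline
w_1&1&1&1&3&3&2&4\\
w_2& &1&3&2&4&3&3\\
w_3& & &3&4&2&3&3\\
w_4& & & &2&4&3&3\\
w_5& & & & &3&4&1\\
w_6& & & & & &1&1\\
w_7& & & & & & &1
\end{array}
$$
Thus the whole family is pairwise orthogonal. When the eight probabilities are added, all terms containing $p$ or $q$ cancel, and the sum is $1+(g-g')^2=1+\Delta(P)^2$. It exceeds $1$ by Theorem \ref{asym}.
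\end{proof}

The proof uses $|B|=2$ only to find the partitions $E=G\cup H$ and $E'=G'\cup H'$. We do not know whether the conjecture of \cite{ZGC} holds when both parties have more than two outputs.

\section{Universality of extremal boxes}
\label{universality}

\begin{thm}[universality]
\label{main}
Every nonlocal extremal box is universal. In particular, any two nonlocal extremal boxes approximate each other, whatever their numbers of inputs and outputs.
\end{thm}

\begin{proof}
Combine Theorem \ref{asym} with Corollary \ref{synccor}.
\end{proof}

\begin{remark}
This settles the question from \cite{BLMPPR}. Approximation cannot be replaced by exact simulation, since no box simulates all boxes exactly \cite{DGHMP}.
\end{remark}

\begin{remark}
Extremality can be weakened. Suppose that $P$ has a common event with probability strictly between $0$ and $1$, and that this probability is constant on the smallest face containing $P$. Then $\Delta(P)>0$ by Lemma \ref{condition}, so $P$ is universal.
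\end{remark}

It remains to transfer the known properties of $\PR$ to all nonlocal vertices.

\begin{cor}
\label{cc}
Let $P$ be a nonlocal extremal box, let $f\colon I\times J\to\{0,1\}$ be a function on a product of finite sets, and let $\varepsilon>0$. Suppose that Alice holds $u\in I$ and Bob holds $v\in J$. Using copies of $P$ and one bit sent by Alice, Bob can compute $f(u,v)$ with error probability at most $\varepsilon$, for all $u$, $v$.
\end{cor}

\begin{proof}
We use van Dam's protocol \cite{vD}. For each $z\in I$, the parties enter $[u=z]$ and $f(z,v)$ into a box within $\varepsilon/|I|$ of $\PR$, supplied by Theorem \ref{main}. With probability at least $1-\varepsilon$, the sum of all their outputs modulo $2$ is $\bigoplus_z[u=z]f(z,v)=f(u,v)$. Alice sends the sum of hers.
\end{proof}

Thus $P$ makes communication complexity trivial. For $f((u_0,u_1),v)=u_v$, one transmitted bit lets Bob recover whichever of two independent uniform bits he chooses, with arbitrarily small error. The two mutual informations add up to nearly $2$, so $P$ also violates information causality \cite{PPK}.

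\begin{cor}
Every nonlocal extremal box violates $\mathrm{LO}^k$ for some $k$.
\end{cor}

\begin{proof}
The box $\PR$ violates $\mathrm{LO}^2$, by \cite{FSA} or by Theorem \ref{two}. Let $\mathcal F$ be a family of elementary events that shows this. By Theorem \ref{main}, there is a wiring $W$, of $N$ copies say, such that $\mathcal F$ has total probability greater than $1$ for two copies of $W(P)$. The rest is the argument of \cite{SFA} that wirings preserve local orthogonality.

By averaging, we can fix the shared variables of both copies of $W$ so that the total still exceeds $1$. Each $w\in\mathcal F$ then splits into the runs of the four rules that start with the inputs of $w$ and end with its outputs. Every run is an elementary event for $2N$ copies of $P$, and the probabilities of the runs add up to that of $w$.

Consider two different runs, belonging to the same member of $\mathcal F$ or to two members. One of the four rules has the same input in both and sees different strings of outputs. At the first step where these strings differ, it has entered the same input into the same copy of $P$. Hence the two runs are orthogonal, and $P$ violates $\mathrm{LO}^{2N}$.
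\end{proof}

\end{document}
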